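\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\id}{\approx}
\newcommand{\pv}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\ji}{\textup{\textsf{ji}}}
\newcommand{\fji}{\textup{\textsf{fji}}}
\newcommand{\Syn}{\operatorname{\mathsf{Syn}}}
\newcommand{\acc}{\mathsf{acc}}
\newcommand{\rej}{\mathsf{rej}}
\newcommand{\ew}{\varepsilon}
\newcommand{\lb}{{\mathtt{[}}}
\newcommand{\rb}{{\mathtt{]}}}
\newcommand{\dol}{{\$}}
\newcommand{\stp}{{\dashv}}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\C}{\mathscr{C}}
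\newcommand{\Mach}{\mathscr{M}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bl}{\boldsymbol{\ell}}
\newcommand{\bmm}{\mathbf{m}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\case}[1]{\smallskip\noindent\textsc{Case~#1.}}

\begin{document}

\title{Join irreducibility of finite semigroups is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The join irreducible pseudovarieties generated by a semigroup of order up to five were classified by Lee, Rhodes, and Steinberg, who asked whether join irreducibility of a finite semigroup is decidable.
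The classification has since been extended to order six.
We show that no algorithm extends it to all orders: join irreducibility is $\Pi^0_1$-complete, even for finite monoids that satisfy the identity $x^3 \id x^2$.
The exponent is optimal, since the problem is decidable for bands.
It follows that the number of join irreducible pseudovarieties generated by a semigroup of order up to~$n$ is not a computable function of~$n$.
The proof is based on a construction of join irreducible monoids from regular languages.
This construction also embeds every finite semigroup in a join irreducible monoid without creating new nontrivial subgroups.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1} \tableofcontents

\section{Introduction}

The pseudovarieties of finite semigroups form an algebraic lattice, which by Eilenberg's correspondence~\cite{Eil76} is isomorphic to the lattice of varieties of regular languages.
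Its compact elements are the pseudovarieties $\pv{S}$ generated by a single finite semigroup~$S$.
A nontrivial pseudovariety is \textit{join irreducible} (\ji) if it can be contained in the join of a family of pseudovarieties only by being contained in some member of the family; it is \textit{finite join irreducible} (\fji) if this holds for finite families.
These elements are basic to the spectral theory of the lattice \cite[Chapter~7]{RS09}.
A finite semigroup~$S$ is said to be {\ji} if $\pv{S}$ is~{\ji}.
For nontrivial~$S$, this means that for all finite semigroups~$S_1$ and~$S_2$,
\begin{equation} \label{E: ji}
S \in \pv{S_1 \times S_2} \quad \Longrightarrow \quad S \in \pv{S_1} \ \text{ or } \ S \in \pv{S_2}.
\end{equation}

Lee, Rhodes, and Steinberg \cite[Theorem~7.1]{LRS19} proved that the semigroups of order up to five generate exactly~30 {\ji} pseudovarieties, and they later treated the $\mathscr{J}$-trivial semigroups of order six~\cite{LRS22}.
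Recently, Lee and Rhodes~\cite{LR26} completed the case of order six, which contributes 16~further pseudovarieties.
The method is to collect sufficient conditions for being~{\ji} and for not being~{\ji} until each semigroup of the given order meets one of them.
Whether such a classification can be carried out effectively in every order is the following question.

\begin{question}[{\cite[Question~1.2]{LRS19}}] \label{Q: decidable}
Is there an algorithm that determines, from its multiplication table, whether a finite semigroup is~{\ji}?
\end{question}

The answer is affirmative for bands \cite[Subsection~4.4]{LRS19}.
It is also decidable whether $\pv{S}$ has a unique maximal subpseudovariety, which is a necessary condition for being~{\ji} \cite[Section~1]{LRS19}.
The difficulty with~\eqref{E: ji} is that~$S_1$ and~$S_2$ range over all finite semigroups, and not only over the members of~$\pv{S}$.
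The main result of this paper is a negative answer to Question~\ref{Q: decidable}, together with the exact degree of unsolvability.

\begin{theorem} \label{T: main}
It is undecidable whether a finite semigroup is~{\ji}.
More precisely, both the set of {\ji} finite semigroups and the set of {\ji} finite monoids satisfying $x^3 \id x^2$ are $\Pi^0_1$-complete under many-one reductions.
\end{theorem}

Hence join irreducibility is decidable for the finite semigroups satisfying $x^{n+1} \id x^n$ if and only if $n=1$.
Let $\mathsf{j}(n)$ be the number of {\ji} pseudovarieties generated by a semigroup of order up to~$n$, so that $\mathsf{j}(5)=30$ and $\mathsf{j}(6)=46$.
No further value of~$\mathsf{j}$ is calculated here.
Instead, Theorem~\ref{T: main} implies that~$\mathsf{j}$ is not computable, and that no recursively enumerable list of examples can account for all {\ji} pseudovarieties (Corollary~\ref{C: count}).

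\subsection{A construction of {\ji} monoids}

With each regular language~$K$, we associate the syntactic monoid $M(K)$ of the set of words that have no factor in $cKd$, where~$c$ and~$d$ are new letters.
This monoid is~{\ji} whenever~$K$ has a combinatorial property that we call being \textit{$\cup$-prime} (Theorem~\ref{T: prime}).
To prove Theorem~\ref{T: main}, a language~$K$ is built from a Minsky machine in such a way that~$K$ is $\cup$-prime if the machine accepts, while $M(K)$ is not~{\ji} if the machine rejects.

The construction has a positive application as well: every finite semigroup~$S$ embeds in a {\ji} monoid in which all elements outside~$S$ satisfy $x^3=x^2$ (Theorem~\ref{T: embed}).
In particular, for each $n \geq 2$, the pseudovariety defined by $x^{n+1} \id x^n$ is the union of a chain of {\ji} pseudovarieties.
This gives some information on which pseudovarieties are joins of {\ji} ones \cite[Question~1.1]{LRS19}.

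\subsection{Related work}

The simulation of computations by semigroup identities goes back to Murski\u{\i}~\cite{Mur68}.
Albert, Baldinger, and Rhodes~\cite{ABR92} proved the undecidability of the identity problem for finite semigroups, and deduced that a join of two decidable pseudovarieties can be undecidable.
Minsky machines and square-free words are standard tools in this area; see Kharlampovich and Sapir~\cite{KS95}.
In Question~\ref{Q: decidable}, however, the input is a single finite semigroup, so there is no list of identities in which a machine could be written.
All identities that fail in the semigroup must be controlled at once, and this is the purpose of most of our construction.

The use of an idempotent from a minimal ideal in the proof of Theorem~\ref{T: prime} follows a familiar pattern; see \cite[Section~7.3]{RS09} and \cite[Subsection~4.3]{LRS19}.
Classes of languages that are closed under quotients, inverse morphisms, and just one of the two lattice operations were studied by Pol\'ak~\cite{Pol04}; being $\cup$-prime is a join irreducibility condition for classes of this kind.

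\subsection{Organization}

The monoids $M(K)$ are introduced in Section~\ref{sec: MK}.
Section~\ref{sec: general} gives a sufficient condition for $M(K)$ to be~{\ji}, the embedding theorem, and a sufficient condition for $M(K) \notin \pv{M(L)}$.
The language of a Minsky machine is defined in Section~\ref{sec: machine}.
Accepting machines are treated in Section~\ref{sec: ji} and rejecting machines in Section~\ref{sec: non-ji}.
These results are combined in Section~\ref{sec: proof} to prove Theorem~\ref{T: main}.

\section{Monoids defined by forbidden factors} \label{sec: MK}

\subsection{Preliminaries}

Alphabets are finite, maps are written on the left, and~$\ew$ is the empty word.
Morphisms between free monoids are allowed to erase letters.
A \textit{square} is a word $\bw^2$ with $\bw \neq \ew$, and a word is \textit{square-free} if none of its factors is a square.
The syntactic monoid of a language~$X$ is denoted by $\Syn(X)$.
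The notation $\pv{T}$ always refers to a pseudovariety of semigroups, even when~$T$ is a monoid.

For a finite monoid~$T$ and words $\bu,\bv \in A^*$, write $\bu \equiv_T \bv$ if every monoid morphism $A^* \to T$ takes the same value on~$\bu$ and~$\bv$.
The congruence~$\equiv_T$ is preserved by all endomorphisms of~$A^*$, and $A^*/{\equiv_T}$ embeds in a finite direct power of~$T$.
The next two lemmas are standard.

\begin{lemma} \label{L: saturate}
Let $X \subseteq A^*$ be regular and let~$T$ be a finite monoid.
Then $\Syn(X) \in \pv{T}$ if and only if~$X$ is a union of $\equiv_T$-classes.
\end{lemma}

\begin{proof}
If~$X$ is a union of $\equiv_T$-classes, then $\Syn(X)$ is a quotient of $A^*/{\equiv_T}$.
Conversely, let $\Syn(X) \in \pv{T}$ and $\bu \equiv_T \bv$.
For a new variable~$t$, the semigroup identity $t\bu \id t\bv$ holds in~$T$, hence in $\Syn(X)$.
Setting $t=1$ shows that~$\bu$ and~$\bv$ are syntactically equivalent.
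\end{proof}

\begin{lemma} \label{L: monoids}
A nontrivial finite monoid~$S$ is~{\ji} provided that~\eqref{E: ji} holds for all finite monoids~$S_1$ and~$S_2$.
\end{lemma}

\begin{proof}
Suppose that $S \in \pv{S_1 \times S_2}$, where~$S_1$ and~$S_2$ are finite semigroups.
Then a subsemigroup~$R$ of some $S_1^n \times S_2^n$ maps onto~$S$.
Choose an idempotent $e=(e_1,e_2) \in R$ that maps to~$1$.
Then $eRe$ maps onto~$S$ and is contained in $T_1 \times T_2$, where~$T_i$ is the monoid $e_iS_i^ne_i$.
Hence $S \in \pv{T_i} \subseteq \pv{S_i}$ for some~$i$.
\end{proof}

A language~$J$ is \textit{stable} if
\begin{equation} \label{E: stable}
\bu\bw^2\bv \in J \quad \Longleftrightarrow \quad \bu\bw^3\bv \in J
\end{equation}
for all words $\bu,\bv,\bw$, that is, if $\Syn(J)$ satisfies $x^3 \id x^2$.
Stability is preserved by Boolean operations and inverse morphisms, and every set of square-free words is stable.

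Suppose that some letters are designated as \textit{delimiters}.
Their occurrences cut a word into possibly empty \textit{segments} that contain no delimiters.
The \textit{type} of a segment records what lies immediately on each side of it: a particular delimiter or an end of the word.
A language~$J$ is \textit{defined by segments} if a language is prescribed for each type, and~$J$ consists of the words in which every segment belongs to the language prescribed for its type.

\begin{lemma} \label{L: segments}
If~$J$ is defined by segments, then~\eqref{E: stable} holds whenever~$\bw$ contains a delimiter.
If all the prescribed languages are stable, then~$J$ is stable.
\end{lemma}

\begin{proof}
If~$\bw$ contains a delimiter, then $\bu\bw^2\bv$ and $\bu\bw^3\bv$ have the same set of segments of each type.
Otherwise, they differ only in one segment, where a factor~$\bw^2$ is replaced by~$\bw^3$.
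\end{proof}

\subsection{The monoids $M(K)$}

Let~$B$ be an alphabet and let $A = B \cup \{c,d\}$, where~$c$ and~$d$ are new letters.
For any regular language $K \subseteq B^*$, define
\[
X(K) = A^* \setminus A^*cKdA^* \quad \text{and} \quad M(K) = \Syn(X(K)).
\]
The language $X(K)$ is closed under taking factors and is defined by segments, with delimiters~$c$ and~$d$.
By Lemma~\ref{L: segments}, if~$K$ is stable, then $M(K)$ satisfies $x^3 \id x^2$.
Since~$c$ occurs in a word of $cKd$ only at the beginning and~$d$ only at the end, the following hold:
\begin{enumerate}[(X1)]
\item if $\bu,\bv \in X(K)$, and either~$\bu$ ends with~$d$ or~$\bv$ begins with~$c$, then $\bu\bv \in X(K)$;
\item if $\bw \notin B^*$, then $\bu\bw\bv \in X(K)$ if and only if $\bu\bw, \bw\bv \in X(K)$.
\end{enumerate}

A map $f \colon B^* \to B^*$ is \textit{affine} if $f(\bw) = \bu\tau(\bw)\bv$ for some fixed $\bu,\bv \in B^*$ and some endomorphism~$\tau$ of~$B^*$.
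Compositions of affine maps are affine.

\begin{lemma} \label{L: closure}
Let $K,L \subseteq B^*$ be regular, let~$f$ be affine, and let~$T$ be a finite monoid.
If $M(K),M(L) \in \pv{T}$, then $M(K \cup L), M(f^{-1}(L)) \in \pv{T}$.
\end{lemma}

\begin{proof}
Let $f(\bw) = \bu\tau(\bw)\bv$, and extend~$\tau$ to~$A^*$ by $c \mapsto c\bu$ and $d \mapsto \bv d$.
Then $X(f^{-1}(L)) = \tau^{-1}(X(L))$ and $X(K \cup L) = X(K) \cap X(L)$, so Lemma~\ref{L: saturate} applies.
\end{proof}

\section{Some general results on join irreducibility} \label{sec: general}

The three subsections below contain everything that is needed about the monoids $M(K)$ in general.
Subsection~\ref{sub: embed} is not used in the proof of Theorem~\ref{T: main}.

\subsection{A sufficient condition for join irreducibility}

Fix a regular language~$K$ with $\emptyset \neq K \subsetneq B^*$.
A subset~$L$ of~$K$ \textit{covers} a word $\bmm \in K$ if
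\[
\bmm \in f^{-1}(L) \subseteq K
\]
for some affine map~$f$.
The language~$K$ is \textit{$\cup$-prime} if whenever $K = L_1 \cup L_2$ with~$L_1$ and~$L_2$ regular, some~$L_i$ covers every word of~$K$.

\begin{theorem} \label{T: prime}
If~$K$ is $\cup$-prime, then $M(K)$ is~{\ji}.
\end{theorem}

\begin{proof}
The monoid $M(K)$ is nontrivial because $K \neq \emptyset$.
In view of Lemma~\ref{L: monoids}, suppose that $M(K) \in \pv{T_1 \times T_2}$ for some finite monoids~$T_1$ and~$T_2$.
Let $\psi_i \colon A^* \to F_i = A^*/{\equiv_{T_i}}$ be the quotient map and let $\psi = (\psi_1,\psi_2)$.
By Lemma~\ref{L: saturate}, membership in $X(K)$ depends only on the image under~$\psi$.

The set $R = X(K) \cap cA^*d$ is nonempty because $K \neq B^*$, and it is a semigroup by~(X1).
Choose $\be \in R$ such that $\psi(\be)$ is an idempotent in the minimal ideal of the finite semigroup $\psi(R)$.
Then $\psi(\be R\be)$ is a group with identity element $\psi(\be)$.
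Let~$N_i$ be the monoid $\psi_i(\be)F_i\psi_i(\be)$.
If $\bx \in X(K)$, then $\be\bx\be \in R$ by~(X1) and $\psi(\be\bx\be) = \psi(\be\cdot\be\bx\be\cdot\be)$.
Therefore,
\begin{equation} \label{E: unit}
\psi_i(\be\bx\be) \text{ is a unit of } N_i \quad \text{for all } \bx \in X(K).
\end{equation}

Define the regular languages
\[
L_i = \{ \bmm \in B^* \mid \psi_i(\be c\bmm d\be) \text{ is not a unit of } N_i \}.
\]
Then $L_i \subseteq K$ by~\eqref{E: unit}.
If some $\bmm \in K$ were outside $L_1 \cup L_2$, then $\psi((\be c\bmm d\be)^n) = \psi(\be)$ for some $n \geq 1$.
This is impossible, since~$\be$ belongs to $X(K)$ and $(\be c\bmm d\be)^n$ does not.
Hence $K = L_1 \cup L_2$, and we may assume that~$L_1$ covers every word of~$K$.

Consider any affine map $f(\bw) = \bu\tau(\bw)\bv$.
Let~$\sigma$ be the endomorphism of~$A^*$ that extends~$\tau$ by $c \mapsto \be c\bu$ and $d \mapsto \bv d\be$.
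If $\bw \in A^*$ has segments $\bmm_0,\ldots,\bmm_n$ with respect to the delimiters~$c$ and~$d$, then
\[
\be\sigma(\bw)\be = \be\bx_0\be\bx_1\be \cdots \be\bx_n\be,
\]
where~$\bx_j$ is obtained from $\tau(\bmm_j)$ by prefixing $c\bu$ if~$\bmm_j$ is preceded by~$c$, and appending $\bv d$ if~$\bmm_j$ is followed by~$d$.
If both additions are made, then $\bx_j = cf(\bmm_j)d$; if not, then $\bx_j \in X(K)$.
Now $\psi_1(\be\sigma(\bw)\be)$ is the product of the elements $\psi_1(\be\bx_j\be)$, and a product in a finite monoid is a unit if and only if all its factors are units.
It follows from~\eqref{E: unit} that
\[
\psi_1(\be\sigma(\bw)\be) \text{ is a unit of } N_1 \quad \Longleftrightarrow \quad \bw \in X(f^{-1}(L_1)).
\]
Since~$\sigma$ preserves $\equiv_{T_1}$, the language $X(f^{-1}(L_1))$ is a union of $\equiv_{T_1}$-classes.

Finally, $K$ is the union of those languages $f^{-1}(L_1)$ that are contained in~$K$, so $X(K)$ is the intersection of the corresponding languages $X(f^{-1}(L_1))$.
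Thus $X(K)$ is a union of $\equiv_{T_1}$-classes, and $M(K) \in \pv{T_1}$ by Lemma~\ref{L: saturate}.
\end{proof}

\begin{example}
Any language that consists of a single word over a nonempty alphabet is $\cup$-prime.
For $B = \{b\}$ and $K = \{\ew\}$, the monoid $M(K)$ is obtained by adjoining an identity element to the five-element semigroup~$A_2$ of~\cite{LRS19}.
\end{example}

An affine map~$f$ \textit{reflects}~$K$ if $f^{-1}(K) \subseteq K$.

\begin{lemma} \label{L: reflect}
Let $L \subseteq K$.
\begin{enumerate}[\rm(i)]
\item The language~$L$ covers each of its own words.
\item If~$f$ reflects~$K$ and~$L$ covers $f(\bmm)$, then~$L$ covers~$\bmm$.
\end{enumerate}
\end{lemma}

\begin{proof}
For~(i), use the identity map.
For~(ii), if $f(\bmm) \in g^{-1}(L) \subseteq K$, then $\bmm \in (gf)^{-1}(L) \subseteq f^{-1}(K) \subseteq K$.
\end{proof}

\subsection{Embedding into {\ji} monoids} \label{sub: embed}

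\begin{theorem} \label{T: embed}
Every finite semigroup~$S$ embeds in a {\ji} finite monoid~$M$ such that $x^3=x^2$ for all $x \in M \setminus S$.
\end{theorem}

\begin{proof}
Let~$B$ consist of the elements of~$S$, an opening bracket~$\lb$, and a closing bracket~$\rb_s$ for each $s \in S$.
Let $\varphi \colon S^+ \to S$ be the evaluation map, and let~$K$ be the submonoid of~$B^*$ generated by the words $\lb\bw\rb_{\varphi(\bw)}$ with $\bw \in S^+$.
This language is regular.
Since the brackets determine the factorization into generators, the maps $\bw \mapsto \bw\bmm$ and $\bw \mapsto \bmm\bw$ reflect~$K$ for each $\bmm \in K$.

Let $K = L_1 \cup L_2$ and $\bmm_1,\bmm_2 \in K$.
The set~$L_i$ that contains $\bmm_1\bmm_2$ covers both~$\bmm_1$ and~$\bmm_2$ by Lemma~\ref{L: reflect}.
So it is impossible that~$L_1$ fails to cover~$\bmm_1$ while~$L_2$ fails to cover~$\bmm_2$.
Thus~$K$ is $\cup$-prime, and $M = M(K)$ is~{\ji} by Theorem~\ref{T: prime}.

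Words in~$S^+$ with the same value under~$\varphi$ are syntactically equivalent for $X(K)$.
Conversely, $c\lb\bw\rb_sd \notin X(K)$ if and only if $\varphi(\bw) = s$.
Hence the image of~$S^+$ in~$M$ is isomorphic to~$S$.
Any other element of~$M$ is represented by~$\ew$, by a word containing~$c$ or~$d$, or by a word over~$B$ containing a bracket.
It satisfies $x^3=x^2$ by Lemma~\ref{L: segments}, applied to $X(K)$ in the second case and to~$K$, with the brackets as delimiters, in the third.
\end{proof}

For a pseudovariety~$\bH$ of groups, let $\ov\bH$ denote the pseudovariety of finite semigroups whose subgroups belong to~$\bH$.

\begin{corollary} \label{C: chain}
Let~$\bV$ be either~$\ov\bH$ or the subpseudovariety of~$\ov\bH$ defined by $x^{n+k} \id x^n$, where $n \geq 2$ and $k \geq 1$.
Then~$\bV$ is the union of a chain of {\ji} pseudovarieties.
In particular, $\bV$ is~{\fji}.
\end{corollary}

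\begin{proof}
In Theorem~\ref{T: embed}, each nontrivial subgroup of~$M$ lies in~$S$.
So $S \in \bV$ implies $M \in \bV$.
List the members $S_1,S_2,\ldots$ of~$\bV$ up to isomorphism, embed~$S_1$ in a {\ji} monoid $M_1 \in \bV$, and embed $M_j \times S_{j+1}$ in a {\ji} monoid $M_{j+1} \in \bV$ for each $j \geq 1$.
The pseudovarieties $\pv{M_j}$ form the required chain.
If~$\bV$ is contained in a finite join, then some term of the join contains infinitely many~$M_j$ and so contains~$\bV$.
\end{proof}

That~$\ov\bH$ is~{\fji} was proved by Margolis, Sapir, and Weil~\cite{MSW98} when~$\bH$ is closed under extensions, and by Almeida and Kl\'{\i}ma~\cite{AK16} in general.
Kov\'acs--Newman semigroups have also been used to prove results of this kind \cite[Section~7.4]{RS09}, but they always contain nontrivial groups.

\subsection{A sufficient condition for exclusion}

\begin{proposition} \label{P: exclude}
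Let $K,L \subseteq B^*$ be regular.
Let $\bz \in K$, and let $\bw_1,\ldots,\bw_k$, where $k \geq 1$, be words in $B^* \setminus K$ that involve only letters of~$\bz$.
Suppose that
\begin{enumerate}[\ \rm(a)]
\item for every affine map~$f$ with $f(\bz) \in L$, there is some~$j$ with $f(\bw_j) \in L$;
\item there exists $n \geq 1$ such that
\[
\bu\sigma(\bx c\bz d\bx)\bv \in L \quad \Longleftrightarrow \quad \bu\sigma(\bx c\bw_1 d\bx)\bv \in L
\]
for all morphisms $\sigma \colon A^* \to B^*$, all $\bu,\bv \in B^*$, and all $\bx \in A^*$ in which each letter of~$A$ occurs at least~$n$ times.
\end{enumerate}
Then $M(K) \notin \pv{M(L)}$.
\end{proposition}

\begin{proof}
Let $\mathbf{b}$ be a product of all letters of~$B$, and define $\be = (c\mathbf{b}c\bw_1d)^n$ and
\[
\bx = \be \cdot c\bz \cdot \be \cdot \bz d \cdot \be \cdot c\bw_1d \cdot \be \cdots \be \cdot c\bw_kd \cdot \be.
\]
By~(X1), the word $\bx c\bw_1d\bx$ belongs to $X(K)$, whereas $\bx c\bz d\bx$ does not.
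So $M(K)$ violates the identity $\bx c\bz d\bx \id \bx c\bw_1d\bx$.
It suffices to show that $M(L)$ satisfies this identity, that is,
\begin{equation} \label{E: identity}
\bu\sigma(\bx c\bz d\bx)\bv \in X(L) \quad \Longleftrightarrow \quad \bu\sigma(\bx c\bw_1d\bx)\bv \in X(L)
\end{equation}
for all $\bu,\bv \in A^*$ and all endomorphisms~$\sigma$ of~$A^*$.
There are two cases.

\case{1} $\sigma(A) \subseteq B^*$.
The two words in~\eqref{E: identity} differ in only one segment.
By~(b), the two versions of this segment are both in~$L$ or both outside~$L$.

\case{2} $\sigma(A) \nsubseteq B^*$.
Then $\sigma(\be) \notin B^*$.
We may assume that $\bu\sigma(\bx)$ and $\sigma(\bx)\bv$ belong to $X(L)$, since otherwise both sides of~\eqref{E: identity} are false.
Then $\sigma(\be c\bw_jd\be) \in X(L)$ for all~$j$, so the right side is true by~(X2).
Again by~(X2), it remains to show that $\sigma(\be c\bz d\be) \in X(L)$.

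Suppose that $\sigma(\be c\bz d\be)$ has a factor $c\bmm d$ with $\bmm \in L$.
The words $\sigma(\be c\bz)$ and $\sigma(\bz d\be)$ are factors of $\sigma(\bx)$, so neither contains $c\bmm d$.
Therefore, $\bmm = \bu'\sigma(\bz)\bv'$, where $c\bu'$ is a suffix of $\sigma(\be c)$ and $\bv'd$ is a prefix of $\sigma(d\be)$.
In particular, $\sigma$ maps the letters of~$\bz$ into~$B^*$, so it agrees on them with some endomorphism of~$B^*$.
By~(a), $\bu'\sigma(\bw_j)\bv' \in L$ for some~$j$.
This contradicts $\sigma(\be c\bw_jd\be) \in X(L)$.
\end{proof}

\section{The language of a Minsky machine} \label{sec: machine}

In this section, a stable regular language~$K$ is constructed from a Minsky machine.
The notation introduced here remains in force until the end of Section~\ref{sec: non-ji}.

\subsection{Machines and rules}

A \textit{Minsky machine}~$\Mach$ has two counters and a finite set~$Q$ of states, including an initial state~$i_0$ and two halting states~$\acc$ and~$\rej$.
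Each non-halting state~$i$ carries one instruction, which concerns one of the counters and is of one of two kinds:
\begin{enumerate}[1.]
\item[$\bullet$] \textit{increment}: add~$1$ to the counter and enter state~$i'$;
\item[$\bullet$] \textit{decrement}: if the counter is positive, subtract~$1$ and enter state~$i'$; otherwise enter state~$i''$.
\end{enumerate}
The machine starts in state~$i_0$ with both counters zero.
It \textit{accepts} if it reaches~$\acc$ with both counters zero, and it \textit{rejects} if it reaches~$\rej$.
From any Turing machine, one can compute a Minsky machine that accepts, rejects, or runs forever according as the Turing machine does so on the empty input \cite[Chapter~14]{Min67}.

A \textit{rule} is a quadruple $(\bp,\br,\bq,\bs)$ of words from Table~\ref{Tab: rules}, where $h$, $a$, $b$, $\bot$, $\bot'$, and~$\stp$ are new letters.
It converts any word $\bp\bw\bq$ into $\br\bw\bs$.
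Enumerate the rules as $(\bp_j,\br_j,\bq_j,\bs_j)$, $1 \leq j \leq N$.
Note that no letter is repeated in any one of the words $\bp_j$, $\bq_j$, and $\br_j\bs_j$.

\begin{table}[ht!]
\[\def\arraystretch{1.3}
\begin{array}{ll} \hline
\text{Origin} & \text{Rules } (\bp,\br,\bq,\bs) \\ \hline
\text{auxiliary} & (\ew,\ew,\ew,\ew), \quad (h,\ew,\ew,\ew) \\
\text{start} & (h,i_0,\ew,\ew) \\
\text{increment counter 1 in state } i & (i,i'a,\ew,\ew) \\
\text{increment counter 2 in state } i & (i,i',\stp,b\stp) \\
\text{decrement counter 1 in state } i & (ia,i',\ew,\ew), \quad (i\bot,i''\bot,\ew,\ew) \\
\text{decrement counter 2 in state } i & (i,i',b\stp,\stp), \quad (i,i'',\bot'\stp,\bot'\stp) \\
\text{acceptance} & (\acc\,\bot,\ew,\bot'\stp,\ew) \\ \hline
\end{array}
\]
\caption{The rules of a Minsky machine} \label{Tab: rules}
\end{table}

Define the alphabets
\begin{gather*}
Y = \{y_1,y_2,y_3\}, \qquad V = Y \cup \{h,p,q,r,s,x,x'\}, \\
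\Sigma = V \cup Q \cup \{a,b,\bot,\bot',\stp,\#_1,\ldots,\#_N\}, \\
\Delta = \ov\Sigma \cup \{\lb,\rb\}, \qquad B = \Sigma \cup \Delta \cup \{\dol\},
\end{gather*}
where all unions are disjoint and $\ov\Sigma$ is a copy of~$\Sigma$.
The copy of $\bw \in \Sigma^*$ over~$\ov\Sigma$ is written~$\ov\bw$.
Let~$\pi$ and~$\rho$ be the endomorphisms of~$B^*$ that fix the letters of~$V$ and of~$\Sigma$, respectively, and erase all other letters.
Define the words
\begin{gather*}
\bz_0 = pxrsx'q, \qquad \bz_1 = rxrsx's, \qquad \bl = \br_1\bs_1\#_1 \, \br_2\bs_2\#_2 \cdots \br_N\bs_N\#_N, \\
\bt = px\,\bl\,rsx'q, \qquad \bk_0 = h\bot\,\bt\,\bot'\stp.
\end{gather*}
Then $\pi(\bt) = \bz_0$ and $\pi(\bk_0) = h\bz_0$.
The configuration of~$\Mach$ with state~$i$ and counter values~$m$ and~$n$ is \textit{encoded} by the word
\[
ia^m\bot\,\bt\,\bot'b^n\stp.
\]

Let~$\C$ be the set of words obtainable from~$\bk_0$ by applying rules.
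The following is immediate from Table~\ref{Tab: rules}.

\begin{lemma} \label{L: C}
The set~$\C$ consists of the words~$\bk_0$ and $\bot\bt\bot'\stp$, the encodings of the configurations reached by~$\Mach$, and, if~$\Mach$ accepts, the word~$\bt$.
\end{lemma}

\subsection{The language $K$}

Let~$Y^\circ$ be the set of words over~$Y$ that contain all three letters, and define
\begin{align*}
G_1 & = \{ \bp_jy_1\br_jy_2\bq_jy_3\bs_j \mid 1 \leq j \leq N \} \cup \{ py_1ry_2qy_3s \}, \\
G_2 & = Y^\circ \, \big\{ \bw \in (\Sigma \setminus Y)^* \ \big|\ \pi(\bw) \in h^*\bz_0 \cup \{\bz_1\} \big\} \, Y^\circ, \\
G & = G_1 \cup G_2, \qquad E = \Sigma^* \setminus G, \qquad H = \{ \lb\ov\bw\rb \mid \bw \in E \}^*.
\end{align*}
These languages are regular, and $\ew \in E$.
Each letter of~$Y$ occurs exactly once in a word of~$G_1$ and at least twice in a word of~$G_2$.
Owing to the auxiliary rules,
\begin{equation} \label{E: G1}
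\pi(G_1) = G_1 \cap V^* = \{ y_1y_2y_3, \ hy_1y_2y_3, \ py_1ry_2qy_3s \}.
\end{equation}
Hence $\pi(G) \subseteq G$.
Since the brackets determine the factorization of a word in~$H$ into generators,
\begin{equation} \label{E: unitary}
\gamma',\gamma'',\gamma'\bw\gamma'' \in H \quad \Longrightarrow \quad \bw \in H.
\end{equation}

By Thue's theorem \cite[Chapter~2]{Lot83}, there are infinitely many square-free words over~$Y$.
For $T = \Syn(H) \times \Syn(H\dol E)$, the congruence~$\equiv_T$ on~$Y^*$ is decidable and has finite index.
So one can find, by search, distinct square-free words $\bg,\bg' \in Y^*$ of length at least eight with $\bg \equiv_T \bg'$.
They have the following properties:
\begin{enumerate}[(G1)]
\item for every morphism $\tau \colon Y^* \to B^*$, replacing a factor $\tau(\bg)$ by $\tau(\bg')$, or vice versa, preserves membership in~$H$ and membership in $H\dol E$;
\item each letter of~$Y$ occurs at least twice in~$\bg$ and at least twice in~$\bg'$.
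\end{enumerate}
Here~(G2) holds because every word of length four over two letters contains a square.

For any word~$\bk$, write $\wh\bk = \bg\bk\bg'$.
The four words
\[
\bz = \bg\bz_0\bg', \qquad \bw_1 = \bg'\bz_0\bg, \qquad \bw_2 = \bg\bz_1\bg', \qquad \bw_3 = py_1ry_2qy_3s
\]
belong to $G \cap V^*$, and every letter of $\bw_1\bw_2\bw_3$ occurs in~$\bz$.
Finally, define
\[
Z = \pi^{-1}(\bz), \qquad \Gamma = H\dol\wh\bk_0, \qquad K = Z \cup \rho^{-1}(E) \cup \Gamma.
\]
The language~$K$ is regular, and the multiplication table of $M(K)$ can be computed from~$\Mach$.

The idea behind this definition is as follows.
A language $L \subseteq K$ that does not cover~$\bz$ must contain, along with each word $f(\bz)$, some word $f(\bw)$ with $\bw \notin K$.
When~$f$ describes a valid step of the machine, the only possibility will be the word $f(\bw_2)$, which encodes the next configuration.
Thus~$L$ is forced to follow the computation.
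The words~$\bw_1$ and~$\bw_3$ take care of the maps~$f$ that do not describe a valid step.
The factor~$H$ in~$\Gamma$ stores copies of words from~$E$, so that these words do not have to be considered separately.

\begin{lemma} \label{L: K}
Let $P = (G \cap V^*) \setminus \{\bz\}$.
\begin{enumerate}[\rm(i)]
\item The set~$P$ is disjoint from~$K$ and contains $\bw_1$, $\bw_2$, and~$\bw_3$.
\item If $\bw \in B^* \setminus K$, then $\pi(\bw) \in P$. Consequently, $\pi$ reflects~$K$.
\item If $\gamma \in H$ and $\bw \in G$, then $\gamma\dol\bw \in K$ if and only if $\pi(\bw) = \bz$ or $\bw = \wh\bk_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts~(i) and~(iii) are immediate from the definitions.
If $\bw \notin K$, then $\rho(\bw) \in G$ and $\pi(\bw) \neq \bz$.
Since $\pi(\bw) = \pi(\rho(\bw)) \in G$, part~(ii) follows.
\end{proof}

\begin{proposition} \label{P: stable}
The monoid $M(K)$ satisfies the identity $x^3 \id x^2$.
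\end{proposition}

\begin{proof}
It suffices to show that~$K$ is stable.
A square factor of a word cannot contain a letter that occurs only once in that word.
It follows that $\bz_0$, $\bz_1$, $\bz$, $\wh\bk_0$, and all words in~$G_1$ are square-free.
In particular, $Z$ and~$G_1$ are stable.

Next, consider~\eqref{E: stable} for $J = G_2$, where $\bw \neq \ew$ and at least one of the two words belongs to~$G_2$.
No word of~$G_2$ has a letter from~$Y$ between two letters outside~$Y$, so~$\bw$ is a word over~$Y$ or over $\Sigma \setminus Y$.
In the first case, the number of copies of~$\bw$ has no effect on membership in~$Y^\circ$.
In the second case, $\pi(\bw)^2$ is a factor of a word in $h^*\bz_0 \cup \{\bz_1\}$, so that $\pi(\bw) \in h^*$, and again~\eqref{E: stable} holds.
Therefore, $G$, $E$, and $\rho^{-1}(E)$ are stable.

The language~$H$ is defined by segments, with the brackets as delimiters, and each prescribed language is $\emptyset$, $\{\ew\}$, or the copy of~$E$ over~$\ov\Sigma$.
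So~$H$ is stable by Lemma~\ref{L: segments}.
Any square in a word $\gamma\dol\wh\bk_0$ of~$\Gamma$ lies within~$\gamma$, whence~$\Gamma$ is stable too.
\end{proof}

\section{Join irreducible pseudovarieties from accepting machines} \label{sec: ji}

\begin{theorem} \label{T: accept}
If~$\Mach$ accepts, then~$K$ is $\cup$-prime, and so $M(K)$ is~{\ji}.
\end{theorem}

Two lemmas are required.
The first does not depend on the behavior of~$\Mach$.

\begin{lemma} \label{L: directed}
For any $\bmm_1,\bmm_2 \in K \setminus Z$, there exist affine maps~$f_1$ and~$f_2$ that reflect~$K$ and satisfy $f_1(\bmm_1) = f_2(\bmm_2) \in \Gamma$.
\end{lemma}

\begin{proof}
We assign a word $\gamma_\bmm \in H$ to each $\bmm \in K \setminus Z$ so that, for all $\gamma',\gamma'' \in H$, some affine map~$f$ that reflects~$K$ sends~$\bmm$ to $\gamma'\gamma_\bmm\gamma''\dol\wh\bk_0$.
Both~$\bmm_1$ and~$\bmm_2$ can then be sent to $\gamma_{\bmm_1}\gamma_{\bmm_2}\dol\wh\bk_0$.

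\case{1} $\rho(\bmm) \in E$.
Let $\gamma_\bmm = \lb\ov{\rho(\bmm)}\rb$ and
\[
f(\bw) = \gamma'\,\lb\ov{\rho(\bw)}\rb\,\gamma''\dol\wh\bk_0.
\]
For every~$\bw$, we have $\rho(f(\bw)) = \wh\bk_0 \in G$ and $\pi(f(\bw)) \neq \bz$.
So if $f(\bw) \in K$, then $f(\bw) \in \Gamma$, whence $\rho(\bw) \in E$ and $\bw \in K$.

\case{2} $\bmm \in \Gamma$.
Write $\bmm = \gamma_\bmm\dol\wh\bk_0$.
Let $f(\bw) = \gamma'\tau(\bw)$, where~$\tau$ sends~$\dol$ to $\gamma''\dol$ and fixes the other letters.
Since $\pi f = \pi$ and $\rho f = \rho$, if $f(\bw)$ belongs to $Z \cup \rho^{-1}(E)$, then so does~$\bw$.
If $f(\bw) \in \Gamma$, then $\bw = \bw'\dol\wh\bk_0$ with $\gamma'\bw'\gamma'' \in H$, so that $\bw \in \Gamma$ by~\eqref{E: unitary}.
\end{proof}

\begin{lemma} \label{L: run}
Suppose that~$\Mach$ accepts.
Then any subset~$L$ of~$K$ that intersects~$\Gamma$ covers~$\bz$.
\end{lemma}

\begin{proof}
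Let $\gamma\dol\wh\bk_0 \in L$ with $\gamma \in H$.
Let $\bk_1,\ldots,\bk_{n-1}$ encode the successive configurations of the computation, and let $\bk_n = \bt$.
For each $j<n$, some rule converts~$\bk_j$ into~$\bk_{j+1}$.
Let~$j$ be the greatest index such that $\gamma\dol\wh\bk_j \in L$.

Define a morphism $\tau \colon V^* \to \Sigma^*$ that fixes $y_1$, $y_2$, $y_3$, and~$h$ as follows.
If $j<n$, let $(\bp,\br,\bq,\bs)$ be a rule that converts~$\bk_j$ into~$\bk_{j+1}$.
The prefix~$\bp$ and the suffix~$\bq$ of~$\bk_j$ do not overlap its factor~$\bt$, and $\br\bs$ is a factor of~$\bl$.
Hence
\[
\bk_j = \bp\,\bx\,\br\bs\,\bx'\,\bq \quad \text{and} \quad \bk_{j+1} = \br\,\bx\,\br\bs\,\bx'\,\bs
\]
for some words~$\bx$ and~$\bx'$, and we let~$\tau$ send $p,q,r,s,x,x'$ to $\bp,\bq,\br,\bs,\bx,\bx'$, respectively.
If $j=n$, let $\tau(x) = x\bl$ and let~$\tau$ fix the other letters.
In both cases,
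\[
\tau(\bz_0) = \bk_j \quad \text{and} \quad \tau(\bw_3) \in G_1.
\]
Further, $\tau(\bz_1) = \bk_{j+1}$ if $j<n$, while $\pi(\tau(\bz_1)) = \bz_1$ if $j=n$.

The affine map $f(\bw) = \gamma\dol\,\tau(\pi(\bw))$ sends~$\bz$ to $\gamma\dol\wh\bk_j \in L$.
It remains to show that $f(\bw) \notin L$ whenever $\bw \notin K$.
By Lemma~\ref{L: K}(ii), we may replace~$\bw$ by $\pi(\bw)$ and assume that $\bw \in P$.
There are two cases.

\case{1} $\bw \in G_1$.
By~\eqref{E: G1}, either $\bw = \bw_3$ or~$\tau$ fixes~$\bw$, so $\tau(\bw) \in G_1$.
As~$y_1$ occurs only once in $\tau(\bw)$, Lemma~\ref{L: K}(iii) gives $f(\bw) \notin K$.

\case{2} $\bw \in G_2$.
Then $\bw = \bu\bz'\bv$ with $\bu,\bv \in Y^\circ$ and $\bz' \in h^*\bz_0 \cup \{\bz_1\}$.
The word $\tau(\bz')$ has no letters from~$Y$, and its image under~$\pi$ belongs to $h^*\bz_0 \cup \{\bz_1\}$.
So $\tau(\bw) = \bu\tau(\bz')\bv \in G_2$.
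Suppose that $f(\bw) \in K$.
By Lemma~\ref{L: K}(iii), we have $\bu = \bg$, $\bv = \bg'$, and
\begin{equation} \label{E: options}
\pi(\tau(\bz')) = \bz_0 \quad \text{or} \quad \tau(\bz') = \bk_0.
\end{equation}
Since $\bw \neq \bz$, it follows that $\bz' \neq \bz_0$.
If $\bz' = h^m\bz_0$ with $m \geq 1$, then $\tau(\bz') = h^m\bk_j$.
This word contains~$h$, and it differs from~$\bk_0$ because~$\bk_j$ does not begin with~$\bot$; so~\eqref{E: options} fails.
It also fails if $\bz' = \bz_1$ and $j=n$.
Therefore, $\bz' = \bz_1$ and $j<n$.
But then $f(\bw) = \gamma\dol\wh\bk_{j+1}$, which is outside~$L$ by the choice of~$j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T: accept}]
Seeking a contradiction, suppose that $K = L_1 \cup L_2$ and that for each~$i$, some $\bmm_i \in K$ is not covered by~$L_i$.
By Lemma~\ref{L: directed}, there exists $\bmm \in \Gamma$ such that each~$\bmm_i$ outside~$Z$ is sent to~$\bmm$ by a map that reflects~$K$.
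Choose~$i$ with $\bmm \in L_i$.
If $\bmm_i \notin Z$, then~$L_i$ covers~$\bmm_i$ by Lemma~\ref{L: reflect}.
If $\bmm_i \in Z$, then~$L_i$ covers $\bz = \pi(\bmm_i)$ by Lemma~\ref{L: run}, and so it covers~$\bmm_i$ by Lemmas~\ref{L: reflect} and~\ref{L: K}(ii).
Both cases are contradictory, so~$K$ is $\cup$-prime and Theorem~\ref{T: prime} applies.
\end{proof}

\section{Non-{\ji} pseudovarieties from rejecting machines} \label{sec: non-ji}

Throughout this section, $\Mach$ is assumed to reject.
By Lemma~\ref{L: C}, the set~$\C$ is finite and does not contain~$\bt$.
Define the regular language
\[
L = H\dol E \ \cup \ H\dol\{ \wh\bk \mid \bk \in \C \}.
\]
Since $\pi(\bk) = \bz_0$ for all $\bk \in \C \setminus \{\bk_0\}$, we have $\Gamma \subseteq L \subseteq K$.

\begin{theorem} \label{T: reject}
The monoid $M(K)$ belongs to $\pv{M(Z) \times M(L)}$ but to neither $\pv{M(Z)}$ nor $\pv{M(L)}$.
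Consequently, $M(K)$ is not~{\ji}.
\end{theorem}

The main task is to verify condition~(a) of Proposition~\ref{P: exclude} for~$L$.
It follows from~(G2) that for any morphism~$\tau$,
\begin{enumerate}[(G1)]
\setcounter{enumi}{2}
\item the words $\tau(\bg)$ and $\tau(\bg')$ contain the same letters, and each of these letters occurs at least twice in each of the two words.
\end{enumerate}
Further, any nonempty factor over~$\Delta$ of a word $\gamma\dol\bw$, where $\gamma \in H$ and $\bw \in \Sigma^*$, lies within~$\gamma$.
So by~(G1),
\begin{enumerate}[(G1)]
\setcounter{enumi}{3}
\item if $\tau(Y) \subseteq \Delta^*$, then replacing a factor $\tau(\bg)$ by $\tau(\bg')$, or vice versa, preserves membership in~$L$.
\end{enumerate}

\begin{lemma} \label{L: instance}
Suppose that $\bu\tau(\bz)\bv = \wh\bk$, where $\bk \in \C$ and~$\tau$ is an endomorphism of~$B^*$.
Then one of the following holds:
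\begin{enumerate}[\rm(i)]
\item $\tau(\bw_1) = \tau(\bz)$;
\item $\bu = \bv = \ew$, the letters of~$Y$ are fixed by~$\tau$, and $\tau(\bz_0) = \bk$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\bk = \xi a^m\bot\,\bt\,\bot'b^n\stp$, where either $\xi \in Q \cup \{h\}$, or $\xi = \ew$ and $m=0$.
The letters $p,x,r,s,x',q,\#_1,\ldots,\#_N$ each occur only once in~$\wh\bk$, so by~(G3), they do not occur in $\tau(\bg)$ or $\tau(\bg')$.
Deleting them cuts~$\wh\bk$ into pieces, of which the nonempty ones are among
\[
\bg\xi a^m\bot, \qquad \br_1\bs_1, \ \ldots, \ \br_N\bs_N, \qquad \bot'b^n\stp\bg'.
\]
Within one piece, only~$a$, $b$, and the letters of~$Y$ can be repeated, and no letter is repeated in $\br_j\bs_j$.
Applying~(G3) again, we see that $\tau(\bg)$ and $\tau(\bg')$ are both empty, or both lie within the displayed factor~$a^m$, or both lie within the displayed factor~$b^n$, or each is a nonempty factor of~$\bg$ or of~$\bg'$.
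In the first case, (i) is obvious.
In the second and third cases, $\tau(\bz)$ is a power of a single letter, so~(i) holds again.

In the last case, $\tau(\bg)$ is square-free.
Let~$Y'$ be the nonempty set of letters of~$Y$ not erased by~$\tau$.
If $|Y'| \leq 2$, then the word obtained from~$\bg$ by retaining only the letters of~$Y'$ has length at least $2|Y'|$ and so contains a square.
This produces a square in $\tau(\bg)$, which is impossible.
Hence $Y' = Y$, so that $|\tau(\bg)| \geq |\bg|$ and $|\tau(\bg')| \geq |\bg'|$.
But~$\wh\bk$ has exactly $|\bg|+|\bg'|$ occurrences of letters from~$Y$.
So both inequalities are equalities, $\tau(Y) \subseteq Y$, and all these occurrences lie in $\tau(\bg)$ and $\tau(\bg')$.
As~$\wh\bk$ begins and ends with letters from~$Y$, it follows that $\bu = \bv = \ew$.
Comparing prefixes and suffixes gives $\tau(\bg) = \bg$ and $\tau(\bg') = \bg'$, whence~(ii) holds.
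\end{proof}

\begin{lemma} \label{L: closed}
If~$f$ is affine and $f(\bz) \in L$, then~$L$ contains at least one of $f(\bw_1)$, $f(\bw_2)$, and $f(\bw_3)$.
\end{lemma}

\begin{proof}
Let $f(\bw) = \bu\tau(\bw)\bv$.
If $f(\bz) \in H\dol E$, then $f(\bw_1) \in L$ by~(G1).
If $\tau(Y) \subseteq \Delta^*$, then $f(\bw_1) \in L$ by~(G4).
So assume that $f(\bz) = \gamma\dol\wh\bk$, where $\gamma \in H$ and $\bk \in \C$, and that $\tau(Y) \nsubseteq \Delta^*$.
By~(G3), the word $\tau(\bg)$ does not contain~$\dol$.
It therefore contains a letter of~$\Sigma$ and lies to the right of~$\dol$.
Thus $\bu = \gamma\dol\bu'$ with $\bu'\tau(\bz)\bv = \wh\bk$, and Lemma~\ref{L: instance} applies.

In case~(i) of that lemma, $f(\bw_1) = f(\bz) \in L$.
In case~(ii), $f(\bw) = \gamma\dol\tau(\bw)$ for all~$\bw$, and
\[
\bk = \tau(p)\,\tau(xrsx')\,\tau(q), \qquad \tau(\bw_3) = \tau(p)\,y_1\,\tau(r)\,y_2\,\tau(q)\,y_3\,\tau(s).
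\]
If $\tau(\bw_3) \in E$, then $f(\bw_3) \in L$.
Otherwise, $\tau(\bw_3) \in G$.
Since~$\bk$ has no letters from~$Y$, each of these letters occurs exactly once in $\tau(\bw_3)$, so that $\tau(\bw_3) \in G_1$.
Now $\tau(p) \neq p$, because $\bt \notin \C$ and hence no word of~$\C$ begins with~$p$.
It follows that $(\tau(p),\tau(r),\tau(q),\tau(s))$ is a rule.
This rule converts~$\bk$ into $\tau(r)\tau(xrsx')\tau(s) = \tau(\bz_1)$.
Therefore, $\tau(\bz_1) \in \C$ and $f(\bw_2) = \gamma\dol\,\bg\tau(\bz_1)\bg' \in L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T: reject}]
The affine map $f(\bw) = \lb\ov{\rho(\bw)}\rb\dol\wh\bk_0$ satisfies $f^{-1}(L) = \rho^{-1}(E)$.
Hence $K = Z \cup L \cup f^{-1}(L)$, and $M(K) \in \pv{M(Z) \times M(L)}$ by Lemma~\ref{L: closure}.

To show that $M(K) \notin \pv{M(L)}$, apply Proposition~\ref{P: exclude} to the words $\bz \in K$ and $\bw_1,\bw_2,\bw_3 \notin K$.
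Condition~(a) is Lemma~\ref{L: closed}.
For condition~(b), choose~$n$ greater than the length of $\dol\wh\bk$ for all $\bk \in \C$, and consider the words
\[
\bu\sigma(\bx c\bz d\bx)\bv \quad \text{and} \quad \bu\sigma(\bx c\bw_1d\bx)\bv
\]
that appear there.
If $\sigma(Y) \subseteq \Delta^*$, then by~(G4), both or neither of them belong to~$L$.
Otherwise, each has at least~$n$ occurrences of letters outside~$\Delta$, so it belongs to~$L$ only if it belongs to $H\dol E$.
The required equivalence then follows from~(G1).

To show that $M(K) \notin \pv{M(Z)}$, let $m = |\bz|+1$ and consider
\[
\bz' = (\lb\,\rb)^m\dol\wh\bk_0 \quad \text{and} \quad \bw' = (\rb\,\lb)^m\dol\wh\bk_0.
\]
These words involve the same letters.
We have $\bz' \in \Gamma \subseteq K$ because $\ew \in E$, while $\bw' \notin K$ because $(\rb\,\lb)^m \notin H$, $\rho(\bw') \in G$, and $\pi(\bw') \neq \bz$.
For any morphism $\sigma \colon B^* \to B^*$ and any $\bu,\bv \in B^*$, the images under~$\pi$ of $\bu\sigma(\bz')\bv$ and $\bu\sigma(\bw')\bv$ are equal if $\pi\sigma$ erases both brackets, and are both longer than~$\bz$ otherwise.
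So both or neither of these two words belong to~$Z$.
Conditions~(a) and~(b) of Proposition~\ref{P: exclude} follow, with $Z$, $\bz'$, and~$\bw'$ in the roles of $L$, $\bz$, and~$\bw_1$.
\end{proof}

\section{Pseudovarieties generated by a semigroup of arbitrary order} \label{sec: proof}

For a Minsky machine~$\Mach$, write $M_\Mach$ for the monoid $M(K)$ of Section~\ref{sec: machine}.
It is computable from~$\Mach$ and satisfies $x^3 \id x^2$ (Proposition~\ref{P: stable}).
It is~{\ji} if~$\Mach$ accepts (Theorem~\ref{T: accept}), and it is not~{\ji} if~$\Mach$ rejects (Theorem~\ref{T: reject}).
Nothing is claimed when~$\Mach$ runs forever, and the following argument does not need this case.

\begin{proof}[Proof of Theorem~\ref{T: main}]
Given finite semigroups~$S$ and~$T$, it is decidable whether $S \in \pv{T}$, since this holds if and only if~$S$ is a quotient of a subsemigroup of $T^k$, where $k = |T|^{|S|}$.
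One can therefore search for a pair $(S_1,S_2)$ that violates~\eqref{E: ji}.
Thus the finite semigroups that are not~{\ji} form a recursively enumerable set, and both sets in the theorem are~$\Pi^0_1$.

Let~$W$ be any recursively enumerable set of natural numbers.
By the recursion theorem \cite[Chapter~11]{Rog67}, one can compute from~$n$ a Turing machine that behaves as follows.
From its own description, it constructs the Minsky machine~$\Mach_n$ that simulates it, and then the monoid $M_n = M_{\Mach_n}$.
It then runs two searches in parallel: one for~$n$ in an enumeration of~$W$, and the other for a pair $(S_1,S_2)$ that violates~\eqref{E: ji} with $S = M_n$.
It stops as soon as either search succeeds, rejecting in the first case and accepting in the second.

This machine cannot accept, for then~$M_n$ would not be~{\ji}, contrary to Theorem~\ref{T: accept}.
If $n \in W$, then the machine halts, so it rejects, and~$M_n$ is not~{\ji} by Theorem~\ref{T: reject}.
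If $n \notin W$, then the first search never succeeds, so neither does the second, and~$M_n$ is~{\ji}.
Hence $n \mapsto M_n$ is a many-one reduction of the complement of~$W$ to each of the two sets in the theorem.
\end{proof}

\begin{corollary} \label{C: count}
\quad
\begin{enumerate}[\rm(i)]
\item The number $\mathsf{j}(n)$ of {\ji} pseudovarieties generated by a semigroup of order up to~$n$ is not a computable function of~$n$.
\item No recursively enumerable set of {\ji} finite semigroups contains a generator of every {\ji} pseudovariety that satisfies $x^3 \id x^2$.
\item There is no computable function~$\beta$ such that every nontrivial finite semigroup~$S$ that is not~{\ji} violates~\eqref{E: ji} with $|S_1|,|S_2| \leq \beta(|S|)$.
\end{enumerate}
\end{corollary}

\begin{proof}
In each case, the contrary would yield an algorithm that decides join irreducibility for monoids satisfying $x^3 \id x^2$.

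(i) Since the equality $\pv{S} = \pv{T}$ is decidable, the nontrivial pseudovarieties generated by a semigroup of order up to~$n$ can be listed without repetition.
Search for violations of~\eqref{E: ji} and discard the corresponding entries until only $\mathsf{j}(n)$ remain.
These are the {\ji} ones.

(ii) Given~$S$, search simultaneously for a violation of~\eqref{E: ji} and for a generator of $\pv{S}$ in the set.

(iii) Only finitely many pairs $(S_1,S_2)$ would need to be tested.
\end{proof}

The finite semigroups satisfying $x^{n+k} \id x^n$, where $n,k \geq 1$, include all the monoids~$M_\Mach$ when $n \geq 2$, so join irreducibility is undecidable for them.
It is decidable when $n=k=1$ \cite[Subsection~4.4]{LRS19}.
The remaining identities define classes of completely regular semigroups, to which the present construction does not apply.

\begin{question}
Is join irreducibility decidable for finite completely regular semigroups, or at least for finite groups?
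\end{question}

\end{document}
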